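\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal Characterization of Temporal Distinguishability of Many Photons\\with an Asymmetric Beam Splitter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what can be learned about the temporal distinguishability of an $m$-photon pulse by interference with an $n$-photon probe, and at what cost. A function of the number of photons that match the probe, with approximate degree $L$, can be measured if $n\ge L$ and not otherwise. It takes $\binom{n+L+1}{L}/\binom{n}{L}$ runs, up to polynomial factors. One coincidence rate behind an adjustable beam splitter attains this number, and no measurement that is blind to the temporal modes does better.
\end{abstract}

\maketitle

Photons in one beam interfere fully with other light only if they share its temporal mode. Detectors are often too slow to resolve that mode, so it is examined by interference with a probe, as in the Hong-Ou-Mandel effect \cite{hom}. As pulses carry more photons, one needs to know how large the probe must be and how often the measurement must be repeated.

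Ou {\it et al.} \cite{src} sent $m$ photons and one probe photon into a beam splitter of transmissivity $m/(m+1)$. The visibility of their coincidence dip is $p/m$, where $p$ of the photons match the probe. They also treated two photons in each port, and left other photon numbers open. Visibilities for separated groups of photons were derived for related schemes in Ref.~\cite{ou}, and the output statistics for two single-mode inputs of any size in Ref.~\cite{vil}. Tomography with a partly matched reference was developed in Ref.~\cite{tie}. Most recently, Avagyan {\it et al.} \cite{ava} studied what a weak laser probe and photon counters reveal about a multimode state when all outcome probabilities are known exactly. Optimal numbers of runs are known for the indistinguishability of single photons in {\it separate} ports \cite{rob}, but to our knowledge not for photons that share a beam. In this paper we find them, up to polynomial factors, for all photon numbers and all states. We also show that the apparatus of Ref.~\cite{src}, with a larger probe and a variable transmissivity, is already optimal in this sense.

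The idea is that each further probe photon gives access to one further moment of $p$, with a weight that can be computed exactly. Let the signal be $m$ photons in an arbitrary temporal state, and let $q_p$ be the probability that $p$ of them occupy a wave packet $f$. The probe $|n_f\rangle$ has $n$ photons in $f$. Put $N=m+n$ and $\mu=|m-n|/2$. All elements are taken to be lossless. At transmissivity $T$, the probability of the $(m,n)$ coincidence, that is, of $m$ photons in one output and $n$ in the other, is
\begin{equation}
P_{\rm out}(T)=\sum_{j=\mu}^{N/2}w_j\,\psi_j(T)^2,\qquad
\psi_j(T)=T^{\mu}P^{(0,2\mu)}_{j-\mu}(2T-1).
\label{out}
\end{equation}
Here $P_k^{(0,2\mu)}$ is a Jacobi polynomial and, with $s=N/2-j$,
\begin{equation}
w_j=\frac{N-2s+1}{N-s+1}\binom{N-s}{n}^{-1}\sum_{p=0}^m q_p\binom{m-p}{s}\binom{n+p-s}{p}.
\label{w}
\end{equation}
These formulas are derived below. For $n=1$ and $T=m/(m+1)$ they give $P_{\rm out}=T^{m-1}(m-\langle p\rangle)/(m+1)$, which is the visibility law of Ref.~\cite{src}. For any $m$ and $n$, the largest zero of $\psi_{N/2}$ gives a dip that vanishes if and only if $q_m=1$. Indeed, all other $\psi_j$ are positive there because the zeros interlace, and $w_{N/2}=1$ only if $q_m=1$.

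One probe photon measures only the mean of $p$. A scan of its delay identifies separated groups of fixed sizes, but it cannot characterize a general state. For orthogonal $f$ and $f'$, for example, it does not distinguish $|1_f,1_{f'}\rangle$ from an equal mixture of $|2_f\rangle$ and $|2_{f'}\rangle$. We therefore consider the mean $\langle g\rangle=\sum_pq_pg(p)$ of an arbitrary function. Its {\it approximate degree} at error $\varepsilon$ is the least degree of a polynomial within $\varepsilon$ of $g$ at $p=0,\dots,m$. An estimate has {\it accuracy} $\varepsilon$ if, for every signal state, it errs by at most $\varepsilon$ with probability at least $2/3$.

We compare the beam splitter with all {\it mode-blind schemes}. In each run, such a scheme takes one signal pulse and an independent probe. It performs any measurement that is unchanged when the same unitary transformation of temporal modes is applied in every port. This includes all nondispersive linear networks with time-integrating photon counters, with or without feed-forward. The probe and the measurement may depend on earlier outcomes. The cost is governed by
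\begin{equation}
\Lambda(n,L)=\prod_{i=1}^{L}\frac{n+1+i}{n+1-i}=\binom{n+L+1}{L}\Big/\binom{n}{L},\qquad 1\le L\le n .
\label{Lam}
\end{equation}

{\bf Theorem 1.} {\it Let $|g|\le1$ and $0<\eta<\varepsilon<1$. Let $L\ge1$ be the approximate degree of $g$ at error $\varepsilon$, and write $\Lambda=\Lambda(n,L)$.

(a) Suppose $n\ge L$. Use the probe $|n_f\rangle$, draw $T$ uniformly from $[0,1]$ in each run, and record only whether the $(m,n)$ coincidence occurs. Then $\lceil500(N+1)^5\Lambda/\eta^2\rceil$ runs give $\langle g\rangle$ with accuracy $\varepsilon+\eta$. If instead $(2T-1)^2$ is uniform and the photon-number parity of one output is recorded, $\lceil12(m+1)(n+1)\Lambda/\eta^2\rceil$ runs suffice.

(b) Consider any mode-blind scheme whose probes have at most $n$ photons, in arbitrary states of any number of ports. Assume only that some mode $f_\perp$ orthogonal to $f$ is left empty by all probes. To reach accuracy $\varepsilon-\eta$, the scheme needs at least
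\begin{equation}
\frac{\eta\,\Lambda}{9\varepsilon(m+1)}
\end{equation}
runs if $n\ge L$. If $n<L$, no number of runs suffices.}

The assumption in (b) holds whenever the probes are confined to a finite time window or frequency band. The settings in (a) do not depend on $g$, so one record of data serves every $g$. The size of $\Lambda$ is
\begin{equation}
e^{L(L+1)/(n+1)}\le\Lambda(n,L)\le4^{L(L+1)/(n+1)} .
\label{size}
\end{equation}
To see this, put $x_i=i/(n+1)$ and note that $(2x)^{-1}\ln[(1+x)/(1-x)]$ is increasing and at least 1. Hence $\ln\Lambda/\sum_{i\le L}2x_i$ is at least 1 and increases with $L$. At $L=n$ it equals $n^{-1}\ln\binom{2n+1}{n}\le\ln4$. Since $L\le m$, Eq.~(\ref{size}) also shows that a probe with more than $m^2$ photons is never needed. The polynomial factors can thus be taken to depend on $m$ and the accuracy alone.

The first case of interest is the whole distribution $q_p$. A polynomial within $3/4$ of $(-1)^p$ changes sign $m$ times, so this function has $L=m$. By (b), learning the distribution with total absolute error $1/2$ requires $n\ge m$ and at least $\Lambda(n,m)/[27(m+1)]$ runs. Conversely, each $q_p$ is the mean of a polynomial of degree $m$. The proof of (a) gives an unbiased estimator for it, with variance at most a polynomial times $\Lambda(n,m)$. So the distribution costs $\Lambda(n,m)$ runs up to polynomial factors. This is $4^m$ for $n=m$, and it is polynomial in $m$ if and only if $n=\Omega(m^2/\log m)$.

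The second case is the probability that at least $t$ photons match the probe, $1\le t\le m$. By Paturi's theorem \cite{pat}, this step function has approximate degree $\Theta(\sqrt{t(m-t+1)})$ at any fixed error below $1/2$. At fixed accuracy, the smallest usable probe has this order of photon number, and larger probes need $\exp[\Theta(t(m-t+1)/n)]$ runs up to polynomial factors. For $t=m$ we obtain the probability that {\it all} photons occupy the mode $f$. A probe of order $\sqrt m$ photons is necessary and sufficient for it, and the cost is polynomial if and only if $n=\Omega(m/\log m)$.

Shaping the probe extends the result to the complete temporal state. Let the signal occupy $D\ge2$ known modes. Write $V_m$ for the $m$-photon space and $D_m=\binom{m+D-1}{m}$ for its dimension. An {\it $L$-photon operator} is a linear combination of normally ordered products of $L$ creation and $L$ annihilation operators. Put
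\begin{equation}
\lambda_\ell(n)^2=\prod_{i=1}^{\ell}\frac{n+1-i}{n+D-1+i},
\label{lam}
\end{equation}
which is zero for $\ell>n$. It does not increase with $\ell$ and does not decrease with $n$. For $L\le n$, the number $\lambda_L(n)^{-2}$ equals $\Lambda(n,L)$ when $D=2$, and lies between $\Lambda(n,L)$ and $2^{D-2}\Lambda(n,L)$ in general.

{\bf Theorem 2.} {\it Let $A$ be an observable on $V_m$ with $\|A\|\le1$, and let $0<\eta<\varepsilon<1$. Let $L\ge1$ be the least integer such that a Hermitian $L$-photon operator lies within $\varepsilon$ of $A$ in operator norm.

(a) If $n\ge L$, the $(m,n)$ coincidence with uniformly random $f$ and $T$ gives $\langle A\rangle$ with accuracy $\varepsilon+\eta$ in $\lceil500(N+1)^3D_nD_m^3/(\eta\lambda_L(n))^2\rceil$ runs.

(b) Every mode-blind scheme with probes $|k_f\rangle$, where $k\le n$ and $f$ is any superposition of the $D$ modes, needs at least $\eta/[9\varepsilon D_m\lambda_L(n)^2]$ runs for accuracy $\varepsilon-\eta$. If $n<L$, no number of runs suffices.}

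For fixed $D$, complete tomography with such probes therefore also costs $\Lambda(n,m)$ runs up to polynomial factors. The upper bound follows by estimating a basis of $D_m^2$ observables, and the lower bound by taking $A=(-1)^{p}$.

We now give the proofs, starting with Eqs.~(\ref{out}) and (\ref{w}). The beam splitter is a rotation $e^{-i\vartheta J_y}$ with $T=\cos^2(\vartheta/2)$, where $\bm J$ is the Schwinger spin of the two ports summed over temporal modes \cite{cam}. The input has $J_z=(m-n)/2$. Let $\Pi_j$ project onto $\bm J^2=j(j+1)$, and let $w_j=\langle\Pi_j\rangle$. Rotations commute with $\Pi_j$, and $\psi_j(T)$ is the Wigner function $d^j_{\mu\mu}(\vartheta)$. This gives Eq.~(\ref{out}), and it also shows that $|\psi_j|\le1$.

We use the standard duality between ports and modes \cite{row,sta,vil}. Under the group $U(D)$ of mode transformations, $V_m\otimes V_n$ contains each irreducible representation with Young diagram $(N/2+j,N/2-j)$, $\mu\le j\le N/2$, exactly once, and $\Pi_j$ is its projector. Its dimension $d_j$ is at least $2j+1$, with equality for $D=2$.

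For any number of modes, finite or infinite, the signal operator $\langle n_f|\Pi_j|n_f\rangle$ commutes with all mode unitaries that fix $f$. The subspaces of given $p$ are irreducible and mutually inequivalent under these unitaries. The operator is therefore a function of $p$, and it can be evaluated with just two modes. There it is the squared Clebsch-Gordan coefficient for coupling $|m/2,\,p-m/2\rangle$ and $|n/2,\,n/2\rangle$ to spin $j$. The closed form of this coefficient \cite{var} is Eq.~(\ref{w}).

The next step is to find how the $w_j$ depend on the signal. The operators on $V_m$ decompose under $U(D)$ as $W_0\oplus\dots\oplus W_m$. Here $W_\ell$ is irreducible, has a dimension $u_\ell$ independent of $m$, and contains $(a_1^\dagger)^\ell a_D^\ell$. The $L$-photon operators form $W_0\oplus\dots\oplus W_L$. Choose orthonormal Hermitian bases $X_{\ell\alpha}$ of $W_\ell$ on $V_m$ and $Y_{\ell\alpha}$ of $W_\ell$ on $V_n$ that transform by the same real orthogonal matrices. For a Hermitian signal operator $\rho$ and the probe $\sigma=|n_f\rangle\langle n_f|$, write
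\[
\rho_{\ell\alpha}=\tr\,\rho X_{\ell\alpha},\qquad
\sigma_{\ell\alpha}=\tr\,\sigma Y_{\ell\alpha},\qquad
w_j[\rho]=\tr\,\Pi_j(\rho\otimes\sigma).
\]

{\bf Lemma 1.} {\it For $0\le\ell\le\min(m,n)$ there are real functions $\omega_\ell(j)$ such that
\begin{gather}
\sum_j\omega_\ell(j)\,w_j[\rho]=\sum_\alpha\rho_{\ell\alpha}\sigma_{\ell\alpha},\qquad
\sum_jd_j\,\omega_\ell(j)\omega_{\ell'}(j)=u_\ell\,\delta_{\ell\ell'},
\label{om}\\
\sum_j\frac{w_j[\rho]^2}{d_j}=\sum_\ell\frac1{u_\ell}\Big(\sum_\alpha\rho_{\ell\alpha}\sigma_{\ell\alpha}\Big)^2 .
\label{par}
\end{gather}
Moreover, for uniformly random $f$ in the first identity and for every $f$ in the second,
\begin{equation}
\E_f\,\sigma_{\ell\alpha}\sigma_{\ell\beta}=\delta_{\alpha\beta}\frac{\lambda_\ell(n)^2}{D_n},\qquad
\sum_\alpha\sigma_{\ell\alpha}^2=\frac{u_\ell\,\lambda_\ell(n)^2}{D_n}.
\label{ber}
\end{equation}}

{\it Proof.} The operator $\Omega_\ell=\sum_\alpha X_{\ell\alpha}\otimes Y_{\ell\alpha}$ is invariant, so it equals $\sum_j\omega_\ell(j)\Pi_j$ for some real $\omega_\ell$. Also $\tr\,\Omega_\ell\Omega_{\ell'}=u_\ell\delta_{\ell\ell'}$. This proves Eq.~(\ref{om}). The $\Omega_\ell$ and the $\Pi_j$ are equal in number, so they are two orthogonal bases of the invariant operators. Computing the norm of the invariant part of $\rho\otimes\sigma$ in both bases gives Eq.~(\ref{par}).

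By Schur's lemma, $\E_f|\tr\,\sigma Y|^2/\tr\,Y^\dagger Y$ is the same for all $Y\in W_\ell$. Take $Y=(a_1^\dagger)^\ell a_D^\ell$. Then $|\tr\,\sigma Y|=|f_1f_D|^\ell\,n!/(n-\ell)!$, and
\[
\E_f|f_1f_D|^{2\ell}=\frac{\ell!^2(D-1)!}{(2\ell+D-1)!},\qquad
\tr\,Y^\dagger Y=\ell!^2\!\!\sum_{n_1+\dots+n_D=n}\!\binom{n_1+\ell}{\ell}\binom{n_D}{\ell}=\ell!^2\binom{n+\ell+D-1}{2\ell+D-1}.
\]
The last sum is the coefficient of $x^n$ in $x^\ell(1-x)^{-2\ell-D}$. The ratio is therefore $n!^2(D-1)!/[(n-\ell)!\,(n+\ell+D-1)!]=\lambda_\ell(n)^2/D_n$. This gives the first identity in Eq.~(\ref{ber}). The second follows because $\sum_\alpha\sigma_{\ell\alpha}^2$ does not depend on $f$. $\square$

The experiment does not measure $j$ itself. The following lemma shows that this costs only a polynomial factor.

{\bf Lemma 2.} {\it Let $c_j$ be real numbers and $S=\sum_j(2j+1)c_j^2$. One run of either measurement in Theorem 1(a) gives a random variable $Z$ with $\E Z=\sum_jc_jw_j$. It satisfies $\E Z^2\le4\pi^2(N+1)^3S$ for the coincidence measurement, and $\E Z^2=S$ for the parity measurement.}

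{\it Proof.} Put $a(T)=T(1-T)$. We use the standard facts \cite{sze}
\begin{equation}
(a\psi_j')'+\Big[j(j+1)-\frac{\mu^2}{T}\Big]\psi_j=0,\qquad
\int_0^1\psi_i\psi_j\,dT=\frac{\delta_{ij}}{2j+1},\qquad \psi_j(1)=1 .
\label{ode}
\end{equation}

For parity, let $n'$ be the photon number in the probe's output port. Since $e^{i\vartheta J_y}e^{-i\pi J_z}e^{-i\vartheta J_y}=e^{2i\vartheta J_y}e^{-i\pi J_z}$, the mean of $(-1)^{n'-n}$ is $\sum_jw_j\psi_j(x)$ with $x=\cos^2\vartheta=(2T-1)^2$. The variable $Z=(-1)^{n'-n}\sum_j(2j+1)c_j\psi_j(x)$ has the stated moments by Eq.~(\ref{ode}).

For the coincidence we construct functions dual to $y_j=\psi_j^2$. Let $Hy(T)={\rm PV}\!\int_0^1y(t)\,dt/(T-t)$. The Jacobi function of the second kind, $\phi_j=T^{-\mu}H(t^\mu\psi_j)$, solves the same differential equation as $\psi_j$ (Ref.~\cite{sze}, Secs.~4.61 and 4.62). By subtracting the value at $t=T$ under the integral, it has the form
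\[
\phi_j=\psi_j\ln\frac{T}{1-T}+T^{-\mu}\times(\text{polynomial}).
\]
The divided difference of $P^{(0,2\mu)}_{j-\mu}$ has lower degree and is orthogonal to it. Hence $z_j:=\psi_j\phi_j=Hy_j$.

Write $[u,v]=a(uv'-u'v)$. The bracket $[\psi_i,\psi_j]$ is $a$ times a polynomial, and
\[
[\psi_i,\phi_j]=[\psi_i,\psi_j]\ln\frac{T}{1-T}+\psi_i\psi_j+(1-T)\times(\text{polynomial}).
\]
So $[\psi_i,\psi_j][\psi_i,\phi_j]$ vanishes at both ends of the interval, and the constant Wronskian $[\psi_j,\phi_j]$ equals 1. The differential equation gives
\[
\big([\psi_i,\psi_j][\psi_i,\phi_j]\big)'=\{i(i+1)-j(j+1)\}\,[y_i,z_j].
\]
Thus $\int_0^1[y_i,z_j]\,dT=0$ for $i\ne j$. For $i=j$ the integrand is $y_j[\psi_j,\phi_j]=y_j$. An integration by parts now yields
\begin{equation}
\int_0^1y_iF_j\,dT=\frac{\delta_{ij}}{2j+1},\qquad F_j=2(az_j)'-a'z_j .
\label{dual}
\end{equation}

To bound $F_j$, use $a(T)-a(t)=(T-t)(1-T-t)$ and the vanishing of $ay_j$ at both ends. These give $(az_j)'=H\big((ay_j)'\big)-\int y_j$. Similarly, $a'z_j=H(a'y_j)-2\int y_j$. Therefore $F_j=H(2ay_j'+a'y_j)$. The Hilbert transform $H$ has norm at most $\pi$ in $L^2$, and Eq.~(\ref{ode}) gives $\int a\psi_j'^2\le j(j+1)/(2j+1)\le(2j+1)/4$. With $a\le1/4$ and $|\psi_j|\le1$ we obtain
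\[
\|F_j\|_2\le\pi\big(4\|a\psi_j'\|_2+1\big)\le\pi\big(\sqrt{2j+1}+1\big)\le2\pi\sqrt{2j+1}.
\]
Set $Z=\sum_j(2j+1)c_jF_j(T)$ if the coincidence occurs, and $Z=0$ otherwise. Equations (\ref{out}) and (\ref{dual}) give its mean. By the Cauchy-Schwarz inequality,
\[
\E Z^2\le4\pi^2\Big(\sum_j|c_j|(2j+1)^{3/2}\Big)^2\le4\pi^2(N+1)^3S.\qquad\square
\]

{\it Proof of Theorem 1(a).} The $w_j$ depend only on $q_p$, so we may take $D=2$ with $f$ as the first mode. Each $W_\ell$ then contains one normalized diagonal operator, up to sign, which we choose as $X_{\ell0}$. It is the polynomial $t_\ell(p)$ of degree $\ell$ from the orthonormal family on $\{0,\dots,m\}$. The probe is diagonal, so $\sigma_{\ell\alpha}=0$ for $\alpha\ne0$, and $\sigma_{\ell0}^2=u_\ell\lambda_\ell(n)^2/(n+1)$ by Eq.~(\ref{ber}).

Let $G=\sum_{\ell\le L}G_\ell t_\ell$ be within $\varepsilon$ of $g$, and put $c_j=\sum_{\ell\le L}G_\ell\,\omega_\ell(j)/\sigma_{\ell0}$. Equation (\ref{om}) gives $\sum_jc_jw_j=\langle G\rangle$ and
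\[
S=(n+1)\sum_{\ell\le L}\frac{G_\ell^2}{\lambda_\ell(n)^2}\le(n+1)\Lambda\sum_pG(p)^2\le4(m+1)(n+1)\Lambda .
\]
By Chebyshev's inequality, the average of $Z$ over $3\E Z^2/\eta^2$ or more runs is within $\eta$ of $\langle G\rangle$ with probability at least $2/3$. Both claims follow from Lemma 2 and $48\pi^2<500$. $\square$

{\it Proof of Theorem 2(a).} Let $B$ be a Hermitian $L$-photon operator within $\varepsilon$ of $A$. For each $f$ put
\[
c_j=\sum_{\ell\le L}\frac{D_n}{\lambda_\ell(n)^2}\,\omega_\ell(j)\sum_\alpha B_{\ell\alpha}\sigma_{\ell\alpha}.
\]
Equations (\ref{om}) and (\ref{ber}) give $\E_f\sum_jc_jw_j=\langle B\rangle$. Using $2j+1\le d_j$, $u_\ell\le D_m^2$ and $\tr B^2\le4D_m$, they also give
\[
\E_fS\le\sum_{\ell\le L}\frac{D_nu_\ell}{\lambda_\ell(n)^2}\sum_\alpha B_{\ell\alpha}^2\le\frac{4D_nD_m^3}{\lambda_L(n)^2}.
\]
Lemma 2 and Chebyshev's inequality finish the proof. $\square$

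{\it Proof of Theorem 2(b).} The distance from $A$ to the Hermitian $(L-1)$-photon operators exceeds $\varepsilon$. By duality between the operator and trace norms, there is a Hermitian $\Delta$ orthogonal to all of them with $\|\Delta\|_1=1$ and $\tr\,\Delta A>\varepsilon$. It is traceless, so its positive and negative parts $\Delta_\pm$ each have trace $1/2$, and $\tr\,\Delta^2\le1/2$. With $\theta=\eta/\varepsilon$, define the two signal states
\[
\rho^\pm=2(1-\theta)\Delta_\pm+\theta\,I/D_m .
\]
Their values of $\langle A\rangle$ differ by more than $2(\varepsilon-\eta)$. An estimate of accuracy $\varepsilon-\eta$ thus identifies each of them with probability at least $2/3$. By Pinsker's inequality, the relative entropy between the two distributions of the complete data is then at least $2/9$.

Consider one run with probe $|k_f\rangle$. A mode-blind measurement operator on $V_m\otimes V_k$ is a combination of the $\Pi_j$. The outcome can therefore be generated from $j$ without further reference to the signal. Schur's lemma gives $w_j[I/D_m]=d_j/(D_mD_k)$, so $w_j[\rho^-]\ge\theta d_j/(D_mD_k)$. Relative entropy is at most the $\chi^2$ divergence, and
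\begin{equation}
\sum_j\frac{(w_j[\rho^+]-w_j[\rho^-])^2}{w_j[\rho^-]}
\le\frac{4D_mD_k}{\theta}\sum_j\frac{w_j[\Delta]^2}{d_j}
\le\frac{4D_m}{\theta}\sum_{\ell\ge L}\lambda_\ell(k)^2\sum_\alpha\Delta_{\ell\alpha}^2
\le\frac{2D_m}{\theta}\,\lambda_L(k)^2 .
\label{chi}
\end{equation}
The middle step uses Eqs.~(\ref{par}) and (\ref{ber}), the Cauchy-Schwarz inequality, and $\Delta_{\ell\alpha}=0$ for $\ell<L$. The bound holds for every $f$ and is largest at $k=n$. By the chain rule, $r$ adaptively chosen runs have relative entropy at most $2rD_m\lambda_L(n)^2/\theta$. Comparison with $2/9$ proves the claim, including the case $n<L$, where $\lambda_L(n)=0$. $\square$

{\it Proof of Theorem 1(b).} Confine the signal to the two modes $f$ and $f_\perp$, so that $D=2$ and $D_m=m+1$. Duality on $\{0,\dots,m\}$ gives a function $\Delta(p)$ that is orthogonal to all polynomials of degree below $L$, with $\sum_p|\Delta(p)|=1$ and $\sum_p\Delta(p)g(p)>\varepsilon$. As a diagonal operator, it is orthogonal to $W_0,\dots,W_{L-1}$. Define $\rho^\pm$ as above.

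It remains to reduce an arbitrary probe to a Fock state. Let $U(2)$ act on $f$ and $f_\perp$ in every port. Consider the part of the probe that has $k$ photons in these two modes. All $k$ are in $f$, and among the $k$-photon representations of $U(2)$ only $V_k$ contains such a vector. The probe is therefore supported on
\[
\bigoplus_{k\le n}|k_f\rangle\otimes K_k\ \subset\ \bigoplus_{k\le n}V_k\otimes K_k .
\]
Here $K_k$ describes the distribution over ports and the photons in all other modes, and $U(2)$ acts trivially on it.

A mode-blind measurement operator commutes with $U(2)$, whose center separates different $k$. By Schur's lemma, its restriction to $V_m\otimes\bigoplus_kV_k\otimes K_k$ has the form $\bigoplus_{k,j}\Pi_j\otimes E_{kj}$. An outcome thus has probability $\sum_{k,j}w^{(k)}_j[\rho]\,\tr(E_{kj}\tau_k)$. Here $w_j^{(k)}$ refers to the probe $|k_f\rangle$, and $\tau_k$ is the unnormalized state of the actual probe on $K_k$. In other words, the run can be simulated by drawing $k$ with probability $\tr\,\tau_k$, using the probe $|k_f\rangle$, measuring $j$, and processing the result classically. Its relative entropy is at most the average of Eq.~(\ref{chi}) over $k$, and the proof ends as before. $\square$

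Theorem 1 extends to a laser probe in the mode $f$, with Poisson weights $\pi_k$ of mean $\bar n$. The quantity $\Lambda^{-1}$ is then replaced by $\bar\lambda^2=\sum_k\pi_k\lambda_L(k)^2$, with $D=2$. The last proof already gives the lower bound in this form. For the upper bound, the ratio of consecutive terms of the sum is at most $\bar n/(k+1-L)$, which is at most $1/2$ for $k\ge k_0=\lceil L+2\bar n\rceil$. Hence some $k\le k_0$ has $\pi_k\lambda_L(k)^2\ge\bar\lambda^2/(k_0+2)$. Record only the $(m,k)$ coincidence and divide $Z$ by $\pi_k$. The mean is again $\langle G\rangle$, and the second moment is at most $\bar\lambda^{-2}$ times a polynomial in $m$ and $\bar n$.

Thus a single coincidence rate behind an asymmetric beam splitter characterizes temporal distinguishability as efficiently as any mode-blind measurement, up to polynomial factors. We have not optimized those factors or treated loss. The lower bounds do not cover time-resolved detection, dispersive processing of the signal, or joint measurements on several signal pulses.

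Several ingredients of this work are due to others. The spin decomposition in Eq.~(\ref{out}) follows Refs.~\cite{cam,sta,vil}. That a finite reference system gives access only to multipoles up to its own size is known from the theory of quantum reference frames \cite{mar}. The numbers $\lambda_\ell^2$ are eigenvalues of the Berezin transform \cite{ber}. The functions $F_j$ are modeled on the pattern functions of homodyne tomography \cite{ric}. Polynomial duality and discrete Chebyshev polynomials have been used for related classical problems on marginals of symmetric distributions \cite{bog} and on population recovery \cite{pol}. What we add are the matching upper and lower bounds of Theorems 1 and 2, and their consequences for the size of the probe.

\end{document}
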